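\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fkut}{\mathfrak{ut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nst}{\mathrm{nst}}
\newcommand{\crs}{\mathrm{crs}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\type}{type}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
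\newcommand{\vmat}[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}
\newcommand{\hmat}[2]{[\,#1\ \, #2\,]}

\allowdisplaybreaks[1]

\begin{document}

\title{A short proof of the supercharacter formula\\ for type $A$ unipotent radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Thiem showed that the values of the parabolic supercharacters of a normal pattern group factor over the boxes of a Ferrers shape. This paper proves his formula, in full generality, by removing one box at a time. Each box yields its own factor through a Schur complement, so the argument needs only linear algebra and the vanishing of a nontrivial character sum. The set partition formula, on which the original proof rests, becomes a corollary.
\end{abstract}

\section{Introduction}

The supercharacters of the finite unitriangular groups have explicit values governed by the combinatorics of set partitions \cite{An,BT}. Diaconis--Isaacs extended their construction to all algebra groups \cite{DI}, and the resulting theories have been studied for pattern groups \cite{DT} and normal pattern groups \cite{Ma}. Thiem obtained coarser theories by letting a parabolic subgroup act on both sides \cite{Th}. His supercharacters and superclasses are labelled by the lattice points of a polytope. His main result \cite[Theorem 5.6]{Th} writes every supercharacter value as a power of $q$ times one factor for each box of a Ferrers shape.

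The proof in \cite{Th}, the only earlier one I know, goes through the Borel subgroup. It splits a parabolic orbit into Borel orbits and evaluates each by the set partition formula of \cite{BT}, which is quoted there without proof and transferred to normal pattern groups by a restriction argument. It then sums over rook placements, following dimensions, nestings and crossings through three recursions, and matches the outcome with a separate computation for a single block.

This paper sums over the parabolic orbit directly. The orbit is cut out by the ranks of north-east submatrices, and a block at a south-west corner of the shape occurs in only one of these conditions. That condition prescribes the rank of a Schur complement, so the sum over the block is the desired factor by definition. What is left is a sum of the same kind on a shape with one box fewer. To make this an induction, we allow the heights of the block rows to differ from the widths of the block columns. No Borel orbits, earlier character formulas or $q$-binomial identities are needed.

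Several ingredients are classical. The description of orbits by ranks is familiar from matrix Schubert varieties \cite{Fu}, and reduction to rook placements on a Ferrers board appears in \cite{Ha}. Lemma \ref{RankLemma} is a form of the Marsaglia--Styan rank formula \cite[Theorem 19]{MS}. Character sums that either vanish or give a power of $q$ determined by a rank also underlie the formulas of \cite{DT}. The individual factors are Delsarte's $q$-Krawtchouk polynomials \cite{De78}, which can be computed by recursion on the size of the matrix \cite{De76,Ka}; the case of one block row cut into single columns is treated in \cite{GR}. The contribution here is the box-removal identity (\ref{Recursion}), and everything used to obtain it is proved below.

Section \ref{SectionPreliminaries} fixes notation for block matrices and proves the rank formula. Section \ref{SectionTheories} recalls the supercharacters and describes their orbits by ranks. Section \ref{SectionFormulas} proves the character formula (Theorem \ref{FullFormula}), and then recovers the set partition formula and the explicit values of the factors.

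\section{Preliminaries}\label{SectionPreliminaries}

This section collects the linear algebra. Fix a finite field $\FF_q$ and a nontrivial homomorphism $\vartheta:\FF_q^+\rightarrow\CC^\times$. All matrices have entries in $\FF_q$. A matrix may have no rows or no columns, in which case its rank is $0$.

\subsection{Block matrices on a Ferrers shape}

A \emph{shape} is a set $F\subseteq\{(j,l)\mid 1\leq j<l\leq \ell\}$ of \emph{boxes} that is closed to the north and east: if $(j,l)\in F$, $1\leq i\leq j$ and $l\leq k\leq \ell$, then $(i,k)\in F$. For $\rho,\gamma\in\ZZ_{\geq 0}^\ell$, let
$$\cM_F(\rho,\gamma)=\{y=(y_{jl})_{(j,l)\in F}\mid y_{jl}\text{ is a $\rho_j\times\gamma_l$ matrix}\}.$$
We view its elements as block matrices that vanish outside $F$, and write $\langle y,x\rangle$ for the sum of the products of corresponding entries of $y$ and $x$.

The \emph{corner} of $y$ at $(j,l)\in F$ is the rectangular submatrix $(y_{ik})_{i\leq j,\,k\geq l}$. The \emph{type} of $y$ is the unique function $\lambda:F\rightarrow\ZZ$ such that
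\begin{equation}\label{Type}
\rank\big((y_{ik})_{i\leq j,\,k\geq l}\big)=\sum_{i\leq j,\ k\geq l}\lambda_{ik}\qquad\text{for all $(j,l)\in F$.}
\end{equation}
A \emph{rook matrix} has entries in $\{0,1\}$, with at most one $1$ in each row and each column. Its type records the number of $1$'s in each block.

\subsection{Schur complements}\label{SectionSchur}

The row space and the column space of a matrix $B$ are paired by
$$[pB,Bp']=pBp'\qquad\text{for row vectors $p$ and column vectors $p'$.}$$
The value depends only on $pB$ and $Bp'$. For $0\neq a\in\col(B)$, the functional $pB\mapsto[pB,a]=pa$ is nonzero. Hence only $a=0$ contributes to
\begin{equation}\label{GaussSum}
\sum_{a\in\col(B)}\ \sum_{b\in\row(B)}\vartheta([b,a])=q^{\rank B}.
\end{equation}

Now consider a partitioned matrix
\begin{equation}\label{Partition}
M=\begin{bmatrix}A&B\\ Z&C\end{bmatrix},\qquad\text{where $Z$ is $r\times c$.}
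\end{equation}
Its \emph{Schur complement} is the bilinear form $\omega_Z(u,v)=uZv-[uC,Av]$ on $U\times V$, where
$$U=\{u\in\FF_q^{1\times r}\mid uC\in\row(B)\}\qquad\text{and}\qquad V=\{v\in\FF_q^{c\times 1}\mid Av\in\col(B)\}.$$

\begin{lemma}\label{RankLemma}
With this notation,
\begin{gather*}
\dim U=r-\rank\vmat{B}{C}+\rank B,\qquad \dim V=c-\rank\hmat{A}{B}+\rank B,\\
\rank\omega_Z=\rank M-\rank\hmat{A}{B}-\rank\vmat{B}{C}+\rank B.
\end{gather*}
\end{lemma}

\begin{proof}
The space $V$ is the kernel of $v\mapsto Av+\col(B)$, and the image of this map has dimension $\rank\hmat{A}{B}-\rank B$. This gives $\dim V$, and transposing gives $\dim U$. For the same reason, the subspace
$$V_0=\big\{v\ \big|\ \vmat{A}{Z}v\in\col\vmat{B}{C}\big\}\subseteq V$$
has dimension $c-\rank M+\rank\vmat{B}{C}$. The row vectors that annihilate $\col\vmat{B}{C}$ are the pairs $(-p,u)$ with $pB=uC$. So $v\in V$ lies in $V_0$ if and only if $uZv-pAv=0$ for all such pairs, that is, if and only if $\omega_Z(u,v)=0$ for all $u\in U$. Thus $\rank\omega_Z=\dim V-\dim V_0$.
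\end{proof}

\section{Parabolic supercharacter theories}\label{SectionTheories}

This section recalls the definitions of \cite{Th}, and rewrites each supercharacter as a sum over the matrices of one type.

\subsection{The groups and their supercharacters}

Let $\beta=(\beta_1,\ldots,\beta_\ell)$ be a composition of $N$. Let $\cP$ be a \emph{normal} subposet of $1<2<\cdots<\ell$, which means that
$$F_\cP=\{(j,l)\mid j\prec_\cP l\}$$
is a shape. The associated group is
$$\UT_{(\beta,\cP)}=\Id_N+\fkut_{(\beta,\cP)},\qquad\text{where}\qquad\fkut_{(\beta,\cP)}=\cM_{F_\cP}(\beta,\beta).$$
Let $P_\beta\subseteq\GL_N(\FF_q)$ be the group of block upper-triangular matrices with diagonal blocks of sizes $\beta_1,\ldots,\beta_\ell$. It acts on $\fkut_{(\beta,\cP)}$ by multiplication on either side, and hence on the dual space $\fkut_{(\beta,\cP)}^*$. The \emph{$P_\beta$-superclasses} are the sets $\Id_N+P_\beta xP_\beta$. The \emph{$P_\beta$-supercharacter} of a two-sided orbit $\mathcal{O}\subseteq\fkut_{(\beta,\cP)}^*$ is the function
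$$\Id_N+x\longmapsto\sum_{z\in\mathcal{O}}\vartheta(z(x)).$$

\subsection{The indexing sets}

The lattice points of the \emph{unipotent polytope} $(\beta,\cP)$ form the set
$$\cT_\cP^\beta=\Big\{\lambda:F_\cP\rightarrow\ZZ_{\geq 0}\ \Big|\ \sum_k\lambda_{jk}\leq\beta_j\text{ and }\sum_i\lambda_{ij}\leq\beta_j\text{ for all $j$}\Big\}.$$
These are exactly the types of the rook matrices in $\fkut_{(\beta,\cP)}$. Two rook matrices of the same type differ by permutations of rows and of columns within blocks. For $\mu\in\cT_\cP^\beta$, let $e_\mu$ be any rook matrix of type $\mu$, and let $u_\mu=\Id_N+e_\mu$. As in \cite{Th}, the superclass labelled by $\mu$ is the one containing $u_\mu$, and $\chi_\beta^\lambda$ is the supercharacter whose orbit contains $\langle e_\lambda,\cdot\rangle$.

\begin{lemma}\label{OrbitLemma}
For $\lambda\in\cT_\cP^\beta$ and $x\in\fkut_{(\beta,\cP)}$,
$$\chi_\beta^\lambda(\Id_N+x)=\sum_{\substack{y\in\cM_{F_\cP}(\beta,\beta)\\ \type(y)=\lambda}}\vartheta(\langle y,x\rangle).$$
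\end{lemma}

\begin{proof}
Identify $y$ with $\langle y,\cdot\rangle$. Since $\langle y,axb\rangle=\langle a^Tyb^T,x\rangle$, the orbit of $y$ consists of the matrices $a^Tyb^T$ for $a,b\in P_\beta$, with the blocks outside $F_\cP$ discarded. As $a^T$ and $b^T$ are block lower-triangular, this multiplies each corner on both sides by invertible matrices. So the type is constant on orbits.

Without leaving an orbit we may scale a row, add a multiple of a row to a lower row, or add a multiple of a column to a column on its left. Go through the rows from the top. In each nonzero row, scale the rightmost nonzero entry to $1$, and use it to clear the entries below it and to its left. The result is a rook matrix. Rook matrices of the same type lie in the same orbit, so the type determines the orbit.
\end{proof}

\section{Supercharacter formulas}\label{SectionFormulas}

We first define the statistics in the formula. We then sum over a single block, and obtain the general formula by repeating this step.

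\subsection{Statistics}

For functions $\lambda,\mu$ on a shape, extended by zero, abbreviate the sums in the various directions from a box $(j,l)$ by
\begin{gather*}
\lambda^{\uparrow}_{jl}=\sum_{i<j}\lambda_{il},\qquad
\lambda^{\rightarrow}_{jl}=\sum_{k>l}\lambda_{jk},\qquad
\lambda^{\nearrow}_{jl}=\sum_{i<j,\ k>l}\lambda_{ik},\\
\mu^{\leftarrow}_{jl}=\sum_{k<l}\mu_{jk},\qquad
\mu^{\downarrow}_{jl}=\sum_{i>j}\mu_{il}.
\end{gather*}
For $\lambda,\mu\in\cT_\cP^\beta$, the dimensions, crossings and nestings of \cite{Th} are
\begin{align*}
\dim_L(\lambda)&=\sum_{i\prec_\cP j<k}\lambda_{ik}\beta_j, &
\dim_R(\lambda)&=\sum_{i<j\prec_\cP k}\lambda_{ik}\beta_j,\\
\crs(\lambda)&=\sum_{i<j\prec_\cP k<l}\lambda_{ik}\lambda_{jl}, &
\nst^\lambda_\mu&=\sum_{i<j\prec_\cP k<l}\lambda_{il}\mu_{jk},
\end{align*}
and the local size of the box $(j,l)$ is
$$\loc^\lambda_\mu(j,l)=\big(\beta_j-\mu^{\leftarrow}_{jl}-\lambda^{\rightarrow}_{jl},\ \beta_l-\mu^{\downarrow}_{jl}-\lambda^{\uparrow}_{jl}\big).$$

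\begin{remark}
The sums defining $\nst$ and $\loc$ are printed in \cite{Th} with $\prec_\cP$ throughout, but the worked examples there compute them as above. The two readings agree when $\cP$ is a chain, and in general the reading of the examples is the correct one. For instance, take $\beta=(1,1,1)$ and $F_\cP=\{(1,3),(2,3)\}$, with $\lambda_{13}=\mu_{23}=1$ the only nonzero entries. Then $\chi_\beta^\lambda(u_\mu)=0$, while the printed ranges would give $q(q-1)$.
\end{remark}

\subsection{The basic step: one block}

For two blocks of sizes $m$ and $n$ and the shape $\{(1,2)\}$, the type of a matrix is its rank. Lemma \ref{OrbitLemma} becomes
\begin{equation}\label{Line}
\chi^{(d)}_{(m,n)}(u_{(s)})=\sum_{\substack{W\in\FF_q^{m\times n}\\ \rank W=d}}\vartheta(W_{11}+\cdots+W_{ss}).
\end{equation}
Degenerate parameters occur in the general formula, so we take (\ref{Line}) as the definition for all $d\geq 0$ and $0\leq s\leq\min\{m,n\}$. If $s>\min\{m,n\}$, and in particular if $m$ or $n$ is negative, we set $\chi^{(d)}_{(m,n)}(u_{(s)})=0$.

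Return to the matrix (\ref{Partition}). Write $A_t$ for the $t$th column of $A$, and $C_t$ for the $t$th row of $C$.

\begin{lemma}\label{BlockLemma}
Fix $A$, $B$, $C$, and integers $d\geq 0$ and $0\leq s\leq\min\{r,c\}$. Let $m=\dim U$ and $n=\dim V$. If
\begin{equation}\label{Dependent}
A_t\in\col(B)\quad\text{and}\quad C_t\in\row(B)\qquad\text{for all $1\leq t\leq s$,}
\end{equation}
then
$$\sum_{\substack{Z\in\FF_q^{r\times c}\\ \rank\omega_Z=d}}\vartheta(Z_{11}+\cdots+Z_{ss})=q^{rc-mn}\,\chi^{(d)}_{(m,n)}(u_{(s)})\prod_{t=1}^s\vartheta([C_t,A_t]).$$
Otherwise the sum is $0$.
\end{lemma}

\begin{proof}
Condition (\ref{Dependent}) says that each of $U$ and $V$ contains the first $s$ standard basis vectors. If $V$ misses the $t$th one for some $t\leq s$, choose a row vector $f$ with $fV=0$ and $\vartheta(f_t)\neq 1$. Adding $f$ to the $t$th row of $Z$ leaves $\omega_Z$ unchanged and multiplies the summand by $\vartheta(f_t)$, so the sum is $0$. The same argument with columns applies to $U$.

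If (\ref{Dependent}) holds, extend these standard vectors to bases of $U$ and $V$, and let $W$ be the $m\times n$ matrix of $\omega_Z$ in these bases. The map $Z\mapsto W$ is affine. It is onto because bilinear forms extend from subspaces, so each fibre has $q^{rc-mn}$ elements. Since $Z_{tt}=W_{tt}+[C_t,A_t]$ for $t\leq s$, the claim follows from (\ref{Line}).
\end{proof}

\subsection{The general formula}

\begin{theorem}[{\cite[Theorem 5.6]{Th}}]\label{FullFormula}
For every unipotent polytope $(\beta,\cP)$ and all $\lambda,\mu\in\cT_\cP^\beta$,
$$\chi^\lambda_\beta(u_\mu)=\frac{q^{\dim_L(\lambda)+\dim_R(\lambda)}}{q^{\nst^\lambda_\mu+\crs(\lambda)}}\prod_{j\prec_\cP l}\chi^{(\lambda_{jl})}_{\loc^\lambda_\mu(j,l)}(u_{(\mu_{jl})}).$$
\end{theorem}

\begin{proof}
Let $F$ be any shape, let $\rho,\gamma\in\ZZ_{\geq 0}^\ell$ and $\lambda:F\rightarrow\ZZ_{\geq 0}$ be arbitrary, and let $x\in\cM_F(\rho,\gamma)$ be a rook matrix of type $\mu$. For $(j,l)\in F$, put
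$$r_{jl}=\rho_j-\mu^{\leftarrow}_{jl},\qquad c_{jl}=\gamma_l-\mu^{\downarrow}_{jl},\qquad m_{jl}=r_{jl}-\lambda^{\rightarrow}_{jl},\qquad n_{jl}=c_{jl}-\lambda^{\uparrow}_{jl},$$
and
$$\Phi_{jl}=q^{\,r_{jl}c_{jl}-m_{jl}n_{jl}+\mu_{jl}\lambda^{\nearrow}_{jl}}\ \chi^{(\lambda_{jl})}_{(m_{jl},n_{jl})}(u_{(\mu_{jl})}).$$
We show by induction on $|F|$ that
\begin{equation}\label{Product}
\sum_{\substack{y\in\cM_F(\rho,\gamma)\\ \type(y)=\lambda}}\vartheta(\langle y,x\rangle)=\prod_{(j,l)\in F}\Phi_{jl}.
\end{equation}

Both sides are $1$ if $F$ is empty. Otherwise choose $(j,l)\in F$ with $l-j$ minimal. No other box $(i,k)\in F$ has $i\geq j$ and $k\leq l$. Hence $F'=F-\{(j,l)\}$ is a shape, $r_{jl}=\rho_j$ and $c_{jl}=\gamma_l$. Let $\lambda'$ be the restriction of $\lambda$ to $F'$, and let $s=\mu_{jl}$. Permuting rows and columns within blocks preserves types and the pairing, so we may assume that the $1$'s of $x_{jl}$ are its first $s$ diagonal entries.

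\medskip\noindent\emph{Summing over the block.}
Write $y=(y^\circ,Z)$, where $y^\circ\in\cM_{F'}(\rho,\gamma)$ and $Z=y_{jl}$. The corner of $y$ at $(j,l)$ has the form (\ref{Partition}), and no other corner involves $Z$. So $y$ can have type $\lambda$ only if $y^\circ$ has type $\lambda'$. In that case $B$, $\hmat{A}{B}$ and $\vmat{B}{C}$, each of which is empty or a corner of $y^\circ$, have ranks
$$\lambda^{\nearrow}_{jl},\qquad\lambda^{\nearrow}_{jl}+\lambda^{\uparrow}_{jl}\qquad\text{and}\qquad\lambda^{\nearrow}_{jl}+\lambda^{\rightarrow}_{jl}.$$
By Lemma \ref{RankLemma} and (\ref{Type}), we then have $\dim U=m_{jl}$ and $\dim V=n_{jl}$, and $y$ has type $\lambda$ if and only if $\rank\omega_Z=\lambda_{jl}$.

Obtain $x',y'\in\cM_{F'}(\rho',\gamma')$ from $x,y$ by deleting the block $(j,l)$, the first $s$ rows of block row $j$, and the first $s$ columns of block column $l$. Thus $\rho'_j=\rho_j-s$ and $\gamma'_l=\gamma_l-s$, and the other sizes are unchanged. Because $x$ is a rook matrix,
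$$\langle y,x\rangle=Z_{11}+\cdots+Z_{ss}+\langle y',x'\rangle.$$
By Lemma \ref{BlockLemma}, the left side of (\ref{Product}) is therefore
\begin{equation}\label{AfterBlock}
q^{\,r_{jl}c_{jl}-m_{jl}n_{jl}}\,\chi^{(\lambda_{jl})}_{(m_{jl},n_{jl})}(u_{(s)})\sum_{y^\circ}\vartheta(\langle y',x'\rangle)\prod_{t=1}^s\vartheta([C_t,A_t]),
\end{equation}
where $y^\circ$ runs over the (possibly empty) set of elements of type $\lambda'$ that satisfy (\ref{Dependent}).

\medskip\noindent\emph{Summing over the deleted rows and columns.}
The entries of $y^\circ$ are those of $y'$, which include $B$, together with those of $A_1,\ldots,A_s$ and $C_1,\ldots,C_s$. Whenever (\ref{Dependent}) holds, $y^\circ$ and $y'$ have the same type. Indeed, a corner of $y^\circ$ that meets block row $j$ lies strictly to the right of block column $l$. It loses only rows, and by (\ref{Dependent}) these are combinations of its rows above block row $j$, so its rank is unchanged. The same holds, with columns, for a corner that meets block column $l$. The other corners lose nothing.

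So in (\ref{AfterBlock}) we may first choose any $y'$ of type $\lambda'$, and then choose the $A_t\in\col(B)$ and $C_t\in\row(B)$ freely. By (\ref{GaussSum}), each of the $s$ pairs $(A_t,C_t)$ contributes $q^{\rank B}=q^{\lambda^{\nearrow}_{jl}}$. Thus
\begin{equation}\label{Recursion}
\sum_{\substack{y\in\cM_F(\rho,\gamma)\\ \type(y)=\lambda}}\vartheta(\langle y,x\rangle)=\Phi_{jl}\sum_{\substack{y'\in\cM_{F'}(\rho',\gamma')\\ \type(y')=\lambda'}}\vartheta(\langle y',x'\rangle).
\end{equation}
The boxes of $F'$ have the same factors $\Phi$ for the primed data as before. Indeed, along row $j$ both $\rho_j$ and $\mu^{\leftarrow}$ drop by $s$, along column $l$ both $\gamma_l$ and $\mu^{\downarrow}$ drop by $s$, and $\lambda_{jl}$ occurs in none of the sums $\lambda^{\uparrow}$, $\lambda^{\rightarrow}$, $\lambda^{\nearrow}$. This proves (\ref{Product}).

\medskip\noindent\emph{The power of $q$.}
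Take $F=F_\cP$, $\rho=\gamma=\beta$ and $x=e_\mu$. The left side of (\ref{Product}) is $\chi_\beta^\lambda(u_\mu)$ by Lemma \ref{OrbitLemma}, and $(m_{jl},n_{jl})=\loc^\lambda_\mu(j,l)$. The exponent of $q$ in $\Phi_{jl}$ expands to
$$\beta_l\lambda^{\rightarrow}_{jl}+\beta_j\lambda^{\uparrow}_{jl}-\lambda^{\uparrow}_{jl}\lambda^{\rightarrow}_{jl}-\mu^{\leftarrow}_{jl}\lambda^{\uparrow}_{jl}-\mu^{\downarrow}_{jl}\lambda^{\rightarrow}_{jl}+\mu_{jl}\lambda^{\nearrow}_{jl}.$$
Summed over $F_\cP$, the first three products give $\dim_L(\lambda)$, $\dim_R(\lambda)$ and $\crs(\lambda)$ by definition. Each of the last three gives $\nst^\lambda_\mu$: a term $\lambda_{il}\mu_{jk}$ with $i<j\prec_\cP k<l$ is counted once, at the box $(j,l)$, $(i,k)$ or $(j,k)$ respectively, and these boxes lie in $F_\cP$ because $(j,k)$ does. The total exponent is $\dim_L(\lambda)+\dim_R(\lambda)-\crs(\lambda)-\nst^\lambda_\mu$.
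\end{proof}

We close with two formulas that precede the theorem in \cite{Th} and were not needed above. The first is the set partition formula (\cite{BT} and \cite[Corollary 5.4]{Th}).

\begin{corollary}
Let $\beta=(1^N)$ and $\lambda,\mu\in\cT_\cP^\beta$. If some $1$ of $\mu$ lies strictly to the left of a $1$ of $\lambda$ in the same row, or strictly below one in the same column, then $\chi_\beta^\lambda(u_\mu)=0$. Otherwise
$$\chi_\beta^\lambda(u_\mu)=\frac{q^{\dim_L(\lambda)+\dim_R(\lambda)}}{q^{\nst^\lambda_\mu+\crs(\lambda)}}\,(-1)^{|\lambda\cap\mu|}(q-1)^{|\lambda|-|\lambda\cap\mu|},$$
where $|\lambda|=\sum\lambda_{jl}$ and $|\lambda\cap\mu|=\sum\lambda_{jl}\mu_{jl}$.
\end{corollary}

\begin{proof}
In the first case some box with $\lambda_{jl}=1$ has a $0$ in its local size, so its factor vanishes. In the second case a box with $\lambda_{jl}=1$ has local size $(1,1)$, and its factor is $q-1$ or $-1$ according as $\mu_{jl}$ is $0$ or $1$. A box with $\lambda_{jl}=0$ has both entries of its local size at least $\mu_{jl}$, so its factor is $1$.
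\end{proof}

The second evaluates the factors (\cite[Theorem 5.5]{Th}; compare \cite{De78}). Lemma \ref{BlockLemma} for a $1\times 1$ block gives the recurrence of \cite{De76}, which the $q$-binomial theorem solves.

\begin{proposition}
For $d\geq 0$ and $0\leq s\leq\min\{m,n\}$,
$$\chi^{(d)}_{(m,n)}(u_{(s)})=\sum_{\substack{a,b\geq 0\\ a+b=d}}(-1)^aq^{bs+\binom{a}{2}}\qbin{s}{a}\chi^{(b)}_{(m-s,n-s)}(u_{(0)}),$$
where $\chi^{(b)}_{(m-s,n-s)}(u_{(0)})$ is the number of $(m-s)\times(n-s)$ matrices of rank $b$.
\end{proposition}

\begin{proof}
Let $G_s^{m,n}(z)=\sum_d\chi^{(d)}_{(m,n)}(u_{(s)})z^d$. For $s\geq 1$, permute rows and columns to write the matrix $W$ of (\ref{Line}) in the form (\ref{Partition}), with $Z$ the single entry $W_{ss}$. By Lemmas \ref{RankLemma} and \ref{BlockLemma}, the sum of $\vartheta(Z)z^{\rank W}$ over $Z$ is $(1-z)z^{\rank B}\vartheta([C,A])$ if $A\in\col(B)$ and $C\in\row(B)$, and is $0$ otherwise. Summing over $A$ and $C$ by (\ref{GaussSum}), and then over $B$, gives $G_s^{m,n}(z)=(1-z)\,G_{s-1}^{m-1,n-1}(qz)$. Hence
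$$G_s^{m,n}(z)=G_0^{m-s,n-s}(q^sz)\prod_{t=0}^{s-1}(1-q^tz).$$
Now substitute the $q$-binomial theorem $\prod_{t=0}^{s-1}(1-q^tz)=\sum_a(-1)^aq^{\binom{a}{2}}\qbin{s}{a}z^a$ and compare coefficients of $z^d$.
\end{proof}

\end{document}
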